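\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\kk{\Bbbk}
\def\cA{\mathcal A}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\sE{\mathsf E}\def\db{\bar\partial}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Singular output tracking]{Formal and exact output tracking\\
for arbitrary Fliess operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local output tracking problem is considered for a multivariable Fliess operator and an analytic reference, with no assumption on relative degree, rank or realizability. It is shown that a reference which can be tracked to every finite order can be tracked exactly by a real smooth input. Moreover, every formal solution of the tracking equation, convergent or not, is the Taylor series of an exact solution. The proof reduces the equation to a feedback loop with poles, sums the formal response of this loop, and finds a real solution on its stable manifold.
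\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fliess operator $F_c$ describes a nonlinear input-output system by a noncommutative generating series $c$ \cite{Fliess,Isidori}. Feedback interconnections of such operators are governed by a Fa\`a di Bruno type Hopf algebra. L.~Duffaut Espinosa, K.~Ebrahimi-Fard and W.S.~Gray \cite{DEG} gave a combinatorial model of this algebra and a cancellation free formula for its antipode. Their motivating applications were system inversion and output tracking, that is, solving $F_c[u]=y$ for the input $u$. When $c$ has a well defined (vector) relative degree, this equation reduces to a well-posed feedback loop, and the antipode yields the Taylor series of $u$ \cite{GDT,GDE}.

Much less is known without a relative degree. This is the \emph{singular tracking problem}. It was studied for state space models by Hirschorn and Davis \cite{HD} and by Crouch, Ighneiwa and Lamnabhi-Lagarrigue \cite{CIL}; see \cite{Bor} for recent work on isolated singularities. Gray, Ebrahimi-Fard and Schmeding \cite{GES} study it for generating series. They call a series \emph{nullable} if a formal input annihilates its output, remark that no general test for nullability is known, and set convergence aside. Two gaps therefore separate the algebraic calculus from the control problem. Solutions of finite order need not fit together to a formal solution, and a formal solution may diverge.

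Both gaps are closed here for all locally convergent series, with any number of inputs and outputs. Theorem~\ref{th:main} states that an analytic reference is tracked exactly by a real smooth input if and only if it can be tracked to each finite order, and that every formal solution is the Taylor series of an exact one.

This is an analogue of the approximation theorems of Artin and Tougeron for analytic equations (see \cite{Rond}). The closest earlier results concern ordinary differential equations. Smooth solutions with a prescribed Taylor series were obtained by Kuznetsov and Malgrange \cite{Kuz,Mal}, multisummability by Braaksma and by Ramis and Sibuya \cite{Bra,RS}, and approximation theorems for algebraic systems by Denef and Lipshitz \cite{DL84,DL89}. Those results are finite dimensional. A general Fliess operator has no finite dimensional realization, and differentiating its tracking equation gives infinitely many constraints which cannot be reduced by a Noetherian argument on the state space. Multisummation preserves all of these constraints, but it produces complex inputs. Real sums are usually obtained by averaging, as in the work of \'Ecalle and of Costin \cite{Cos}. A different method is used here: the constraints are shown to vanish on a real submanifold of a stable manifold.

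Notation is fixed in Section~\ref{s:prelim}. Section~\ref{s:formal} states the main theorem and contains its algebraic part. A summation theorem for causal operators is proved in Section~\ref{s:sum}. Real inputs are constructed in the last section.

\section{Preliminaries}\label{s:prelim}

Let $X=\{x_0,\dots,x_m\}$. For an input $u=(u_1,\dots,u_m)$ put $u_0=1$, $E_\emptyset[u]=1$ and $E_{x_i\eta}[u](t)=\int_0^tu_iE_\eta[u]\,ds$. The Chen series $S[u]=\sum_{\eta\in X^*}E_\eta[u]\eta$ satisfies $S'=(\sum_iu_ix_i)S$, and
\[
F_c[u]=(c,S[u])=\sum_{\eta\in X^*}(c,\eta)E_\eta[u].
\]
The series $c$ is \emph{locally convergent} if $|(c,\eta)|\le CM^{|\eta|}|\eta|!$ for some $C,M$. The real scalar locally convergent series form a commutative algebra $\cA$ under the shuffle product, and $c\mapsto F_c[u]$ is a homomorphism \cite{Fliess,Wang}. The left shifts $x_i^{-1}$ are derivations of $\cA$, and $F_c[u]'=\sum_iu_iF_{x_i^{-1}c}[u]$. Since $E_\eta[u]=O(t^{|\eta|})$, all of this makes sense for formal inputs $u\in\kk[[t]]^m$ over any field $\kk\supset\R$.

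Let $\mathfrak E_M$ be the Banach space of complex series with norm $\sum|(a,\eta)|M^{|\eta|}|\eta|!$. Catenation is bounded from $\mathfrak E_{2M}\times\mathfrak E_{2M}$ to $\mathfrak E_M$. A locally convergent series and all of its iterated shifts are bounded functionals on a single $\mathfrak E_M$. If $|u_i|\le R$ for $0\le i\le m$, the coefficients of $S^{\pm1}$ are bounded by $(R|t|)^{|\eta|}/|\eta|!$. Hence, for each $M$, $S^{\pm1}(t)\in\mathfrak E_M$ when $t$ is small. Variation of constants gives
\begin{equation}\label{variation}
S[u+h]=S[u]\,Y,\qquad Y'=\sum_{i=1}^mh_i\,\big(S[u]^{-1}x_iS[u]\big)\,Y,\qquad Y(0)=1 .
\end{equation}

Write $\theta=t\,d/dt$. A \emph{filter} is an operator
$(\theta+a)^{-1}h(t)=\int_0^1\sigma^{a-1}h(\sigma t)\,d\sigma$ with $\Re a>0$.

\begin{defn}
Let $\sE$ be a complex Banach space. An operator $H$ on $\sE$-valued functions is \emph{causal analytic} if $H[w](t)=\mathbf H(t,w_t)$, where $w_t(\sigma)=w(\sigma t)$ and $\mathbf H$ is a bounded holomorphic map from a neighborhood of $0$ in $\C\times C([0,1],\sE)$ to a Banach space.
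\end{defn}

Filters, Fliess operators and $u\mapsto S[u]^{\pm1}\in\mathfrak E_M$ are examples. The neighborhood is always shrunk so that
\begin{equation}\label{lip}
|H[w](t)-H[\tilde w](t)|\le C\sup_{0\le\sigma\le1}|(w-\tilde w)(\sigma t)|.
\end{equation}
In particular, $H$ acts on formal series without constant term and respects asymptotic expansions.

\section{The tracking equation as a singular feedback loop}\label{s:formal}

\begin{thm}\label{th:main}
Let $c\in\cA^\ell$, and let $y$ be an $\R^\ell$-valued function analytic at $0$.
\begin{enumerate}
\item If $\hat u\in\R[[t]]^m$ satisfies $F_c[\hat u]=y$ formally, then there are $T>0$ and $u\in C^\infty([0,T],\R^m)$, analytic on $(0,T]$ and with Taylor series $\hat u$ at $0$, such that $F_c[u]=y$ on $[0,T]$.
\item The equation $F_c[u]=y$ has a real smooth solution on some interval $[0,T]$ if and only if for every $n$ there is a real polynomial input $u$ with $F_c[u]-y=O(t^n)$.
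\end{enumerate}
\end{thm}

The inputs in part (2) need not be bounded or compatible with each other. For each $n$ the condition is the real solvability of finitely many polynomial equations in finitely many Taylor coefficients. Thus every obstruction to smooth tracking appears at a finite order.

\begin{example}\label{ex:euler}
Let $F_c[u]=t^2E_{x_1}[u]-E_{x_0x_1}[u]$ and $y=-t^2$. Then $Z=E_{x_0x_1}[u]$ must solve Euler's equation $t^2Z'-Z=-t^2$. The only formal solution is $\hat u=\sum(n+1)(n+2)!\,t^n$, so $u$ cannot be taken analytic at $0$. The exact solutions are $u=Z''$ with $Z=e^{-1/t}(A+\int_t^1e^{1/s}ds)$. The two lateral Borel sums of $\hat u$ have nonreal $A$.
\end{example}

\begin{example}
If $F_c[u]=E_{x_1}[u]^2$ and $y=-e^{-1/t}$, there is a formal solution but no real solution. Hence smoothness of $y$ is not enough.
\end{example}

Subtracting $\sum y^{(n)}(0)x_0^n$ from $c$ reduces the theorem to the case $y=0$. This is assumed from now on.

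\subsection{The loop}
The following construction is a version of the zero dynamics algorithm \cite{Isidori}. Let $\kk\supset\R$ be a field, and let $\hat u\in\kk[[t]]^m$ satisfy $F_c[\hat u]=0$. Let $\mathcal F\subset\kk((t))$ be the field generated by all $F_g[\hat u]$, $g\in\cA$. Select components $\hat\nu_1,\dots,\hat\nu_\mu$ of $\hat u$ such that $1,\hat\nu_1,\dots,\hat\nu_\mu$ is a basis of the $\mathcal F$-span of $1,\hat u_1,\dots,\hat u_m$. Then there are $b\in\cA$ with $F_b[\hat u]\ne0$ and $d_0,\dots,d_\mu\in\cA[1/b]^m$ such that $(\hat u,\hat\nu)$ solves
\begin{equation}\label{loop}
\Phi(u,\nu):=u-F_{d_0}[u]-\sum_{j=1}^\mu\nu_jF_{d_j}[u]=0 .
\end{equation}
Here $F_{g/b}=F_g/F_b$. This is a feedback loop with external input $\nu$. If $\mu=0$ and $(b,\emptyset)\neq0$, its solution is $(I-F_{d_0})^{-1}[0]$, which the antipode computes. In general the loop has a pole at $t=0$.

Define derivations of $\cA[1/b]$ by $\partial_0=x_0^{-1}+\sum_{i\ge1}d_{0,i}\,x_i^{-1}$ and $\partial_j=\sum_{i\ge1}d_{j,i}\,x_i^{-1}$. Along any solution of \eqref{loop},
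\begin{equation}\label{deriv}
F_g[u]'=F_{\partial_0g}[u]+\sum_{j=1}^\mu\nu_jF_{\partial_jg}[u].
\end{equation}
The ideal $P=\{g\in\cA[1/b]:F_g[\hat u]=0\}$ contains the components of $c$. By \eqref{deriv} and the linear independence of $1,\hat\nu_1,\dots,\hat\nu_\mu$, it satisfies $\partial_jP\subset P$ for $0\le j\le\mu$.

\subsection{Symbols}
Let $\mathbb K$ be the division ring of series $\sum_{i\ge i_0}t^ir_i(\theta)$, $r_i\in\kk(\theta)$, with $r(\theta)t=t\,r(\theta+1)$. Call such a symbol \emph{$N$-regular} if no $r_i$ has a pole at an integer $\ge N$. It then acts on $t^N\kk[[t]]$ by $t^ir(\theta)t^n=r(n)t^{i+n}$, and this action determines it.

Let $\mathfrak o\subset\kk(\theta)$ be the discrete valuation ring of functions regular at $\infty$. Let $\Lambda\subset\mathbb K$ consist of the series with $i_0=0$ and all $r_i\in\mathfrak o$, and put $\cR=\Lambda[1/t]$. Evaluation at $\theta=\infty$ is a homomorphism $\cR\to\kk((t))$.

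By \eqref{variation}, the derivative of $F_g$, $g\in\cA$, at a formal input has the form $h\mapsto\int_0^t\sum\kappa_{ij}t^is^jh(s)\,ds$. Its symbol is $\sum\kappa_{ij}t^{i+j+1}(\theta+j+1)^{-1}$. Hence for $g\in\cA[1/b]$ the derivative is a $0$-regular row $D_g\in\cR^m$ vanishing at $\theta=\infty$. The derivative $L$ of $\Phi$ with respect to $u$ at $(\hat u,\hat\nu)$ thus lies in $M_m(\cR)$, and $L|_{\theta=\infty}=I$.

\begin{lem}\label{le:prep}
\begin{enumerate}
\item There is $U_0\in GL_m(\cR)$, with $U_0^{\pm1}$ involving finitely many powers of $t$, such that $U_0L=L_0+tL_1$, where $L_0\in M_m(\kk[\theta^{-1}])$, $\det L_0\ne0$ and $L_1\in M_m(\Lambda)$.
\item The space $\cR^m/\cR^mL$ has finite dimension over $\kk((t))$.
\item There is $U\in GL_m(\cR)$ such that $UL=I-\sum_{j=1}^eB_j\theta^{-j}$ with $B_j\in M_m(\kk((t)))$.
\end{enumerate}
\end{lem}

\begin{proof}
The first step is an elimination in the manner of \cite{Abr}. Start with $L'=t^pL\in M_m(\Lambda)$. If $L'$ is singular modulo $t$, a row operation in $GL_m(\mathfrak o)$ makes one row divisible by $t$. Divide this row by $t$ on the left. This lowers the order of the nonzero power series $\det(L'|_{\theta=\infty})$ by one, so the process ends with $L'=L_0+tL_1$ and $L_0$ nonsingular. Choose $e\geq1$ with $\theta^{-e}L_0^{-1}\in M_m(\mathfrak o)$. The truncation of $L_0$ modulo $\theta^{-e-1}$ differs from $L_0$ by a left factor in $GL_m(\mathfrak o)$. This proves (1).

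Every row in $\mathfrak o^m$ is congruent modulo $\mathfrak o^mL_0$ to a polynomial in $\theta^{-1}$ of degree less than $e$. Iteration in powers of $t$ gives
\[
\Lambda^m=\Lambda^mL'+\sum_{j<e}\kk[[t]]^m\theta^{-j},
\]
which implies (2). In particular, $L_1=YL'+Z$ with $Z$ polynomial in $\theta^{-1}$. Then $(I-tY)L'=L_0+tZ$ is polynomial in $\theta^{-1}$, and its value at $\theta=\infty$ is invertible over $\kk((t))$. Multiplying by the inverse of this value gives (3).
\end{proof}

The next statement says that the external input of the loop is free.

\begin{prop}\label{pr:formal}
There is $p$ such that the following holds for all large $N$, over $\kk$ and over any extension field. If $\nu\equiv\hat\nu \pmod{t^{N+p}}$, then \eqref{loop} has exactly one formal solution $u\equiv\hat u\pmod{t^N}$. It satisfies $F_g[u]=0$ for all $g\in P$.
\end{prop}

\begin{proof}
Put $u=\hat u+h$ and $\nu=\hat\nu+\zeta$. For large $N$, $F_b[u]/F_b[\hat u]$ is a unit. The equation reads $Lh=\mathcal N(h,\zeta)$, where $\mathcal N$ collects the terms which contain $\zeta$ or are at least quadratic in $h$. For a fixed $p$, the series $U_0\mathcal N(0,\zeta)$ has order at least $N$, and $h\mapsto U_0\mathcal N(h,\zeta)$ raises the order of differences by at least $N-p$. Moreover, $L_0^{-1}$ and $L_1$ are $N$-regular for large $N$. Therefore
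\[
h=L_0^{-1}\big(U_0\mathcal N(h,\zeta)-tL_1h\big)
\]
is a $t$-adic contraction on $t^N\kk[[t]]^m$. This gives existence and uniqueness.

Replace $\zeta$ by $\epsilon\zeta$. The same contraction gives a solution $u_\epsilon$ over $\kk[\epsilon]$. Let $L_\epsilon$, $D_g$ and $J=(F_{d_1},\dots,F_{d_\mu})$ be evaluated along it. Since $U_0L_\epsilon\equiv L_0\pmod t$, a Neumann series inverts $L_\epsilon$. The derivative of $F_g[u_\epsilon]$ with respect to the external input has the $(N+p)$-regular symbol $T_g=D_gL_\epsilon^{-1}J$. In particular, $\partial_\epsilon F_g[u_\epsilon]=T_g\zeta$. Differentiating \eqref{deriv} with respect to $\nu$ gives
\begin{equation}\label{Tg}
t^{-1}\theta\,T_g=T_{\partial_0g}+\sum_j\nu_jT_{\partial_jg}+\big(F_{\partial_jg}[u_\epsilon]\big)_{j=1}^\mu .
\end{equation}

Suppose that $F_g[u_\epsilon]\equiv0\pmod{\epsilon^d}$ for all $g\in P$, as holds for $d=1$. Work modulo $\epsilon^d$. By \eqref{Tg}, the left $\kk((t))$-span $V$ of the rows $\epsilon^iT_g$, $g\in P$, is stable under left multiplication by $\theta$. Let $V_0\subset V$ be the subspace of rows with entries in $\cR[\epsilon]$. By Lemma~\ref{le:prep}(2), applied to each power of $\epsilon$, $D_g=YL_\epsilon+Z$ with $Y$ over $\cR[\epsilon]$ and $Z$ in a fixed finite dimensional space. Thus $T_g=YJ+ZL_\epsilon^{-1}J$, and $V/V_0$ has finite dimension.

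If $0\ne T\in V$, the rows $\theta^jT$ are linearly independent, because $\mathbb K$ is a division ring. Hence $V_0$ contains some $T'\ne0$. Let $-s$ be the largest degree in $\theta$ of a coefficient of $T'$. The rows $\theta^jT'$, $j>s$, have distinct positive degrees, so they are independent modulo $V_0$. This is a contradiction, and $V=0$. Therefore $\partial_\epsilon F_g[u_\epsilon]\equiv0\pmod{\epsilon^d}$, that is, $F_g[u_\epsilon]\equiv0\pmod{\epsilon^{d+1}}$. By induction $F_g[u_\epsilon]=0$. Now set $\epsilon=1$.
\end{proof}

\subsection{From finite orders to a formal solution}
A countable system of real polynomial equations may be unsolvable although each finite subsystem is solvable, as $a_0=n+a_n^2$, $n\ge1$, shows. This cannot happen for tracking equations.

\begin{prop}\label{pr:strong}
If $F_c[u]=O(t^n)$ has a real polynomial solution for every $n$, then $F_c[u]=0$ has a solution in $\R[[t]]^m$.
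\end{prop}

\begin{proof}
Each coefficient of $F_c[u]$ is a real polynomial in finitely many coefficients of $u$. So the given inputs define a formal solution $\hat u$ over a nonprincipal ultrapower $\kk$ of $\R$. Apply Proposition~\ref{pr:formal} with $\nu$ a truncation of $\hat\nu$. The resulting $u$ satisfies $F_c[u]=0$. Let $\kk_0$ be generated over $\R$ by the coefficients of $\nu$ and the first $N$ coefficients of $\hat u$. By uniqueness, $u$ is fixed by every $\kk_0$-automorphism of the algebraic closure of $\kk$. Hence all of its coefficients lie in $\kk_0$.

The field $\kk_0$ is finitely generated and ordered. By the Artin--Lang theorem it is the function field of a real variety with a smooth real point. Near this point, the real zero set of each nonzero regular function is nowhere dense. By Baire's theorem there is a real point at which all coefficients of $u$ are regular. Evaluating them there gives a real solution.
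\end{proof}

Thus part (2) of Theorem~\ref{th:main} follows from part (1); its converse implication is obtained by taking Taylor polynomials.

\section{Summation for causal analytic operators}\label{s:sum}

The class defined next is a $\db$-version of the multisummable functions of Malgrange and Ramis \cite{MR}. The existence proof proceeds level by level, as in \cite{RS}.

Fix an integer $K\ge1$ and a direction $\varphi$ with $|\varphi|<\pi/2K$. A \emph{$0$-sector} is a punctured disc. For $k\geq1$, a \emph{$k$-sector} is a set $\{0<|t|<\rho,\ |\arg t-\varphi|<\alpha\}$ with $\pi/2k<\alpha<\pi/k$. For $k\le K$ it contains an interval $(0,\rho)$. A function is \emph{$k$-flat} if it is $O(\exp(-\varepsilon|t|^{-k}))$ for some $\varepsilon>0$.

\begin{defn}
The space $\cQ(\sE)$ consists of the germs $h$ on $K$-sectors for which there are $\sE$-valued functions $h_0,\dots,h_K=h$ with the following properties. Each $h_k$ is continuous on a $k$-sector and at its vertex, and has a continuous distributional derivative $\db h_k$. This derivative is $(k+1)$-flat for $k<K$ and zero for $k=K$. Finally, $h_k-h_{k-1}$ is $k$-flat.
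\end{defn}

The Cauchy--Pompeiu formula shows that $h_0$, and hence $h$, has an asymptotic expansion $\hat h\in\sE[[t]]$. The class $\cQ$ contains the convergent series. It is closed under bounded multilinear maps, under $h\mapsto(h-h(0))/t$, and under inversion of scalar functions with $h(0)\neq0$. For a causal analytic operator, mollification gives the chain rule
\begin{equation}\label{chain}
\db H[w](t)=d_w\mathbf H(t,w_t)\big[\sigma\mapsto\sigma(\db w)(\sigma t)\big].
\end{equation}
Together with \eqref{lip}, it shows that $H[w]\in\cQ$ if $w\in\cQ$ and $w(0)=0$.

\begin{lem}\label{le:watson}
If $h\in\cQ(\sE)$ and $\hat h=0$, then $h=0$.
\end{lem}

\begin{proof}
This is the relative Watson lemma of \cite{MR} in the present notation. Rotate so that $\varphi=0$. On a bounded domain,
\[
\sup|f|\le\sup_{\rm boundary}|f|+C\sup|\db f|,
\]
as is seen by subtracting the Cauchy transform of $\db f$. Taking $f=t^{-n}h_0$ gives $|h_0|\le C^{n+1}n^n|t|^n$ for all $n$. So $h_0$, and hence $h_1$, is $1$-flat.

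Suppose that $h_k$ is $k$-flat on a closed sector of opening $\pi/\kappa$, $\kappa<k$, and radius $\rho$. Taking $f=h_k\exp(at^{-\kappa})$, $a>0$, gives
\[
|h_k(t)|\exp(a\Re t^{-\kappa})\le C\exp(a\rho^{-\kappa})+C\exp\big(Ca^{(k+1)/(k+1-\kappa)}\big).
\]
For $k<K$, choose $a=\delta|t|^{\kappa-k-1}$ with $\delta$ small. Then $h_k$ is $(k+1)$-flat on a narrower $k$-sector, and so $h_{k+1}$ is $(k+1)$-flat. For $k=K$ the last term is absent, and $a\to\infty$ gives $h_K=0$.
\end{proof}

\begin{thm}\label{th:sum}
Let $\sE=\sE_0\oplus\dots\oplus\sE_n$, let $H$ be causal analytic, and let $f\in\cQ$ with $f(0)=0$. For $1\le i\le n$ let $1\le k_i\le K$ be an integer, and suppose that $\lambda_ie^{-\sqrt{-1}\,k_i\varphi}\notin[0,\infty)$. Then the system
\begin{equation}\label{sys}
w_0=tH_0[w,f],\qquad (1-\lambda_i^{-1}t^{k_i}\theta)w_i=tH_i[w,f]\quad(1\le i\le n)
\end{equation}
has a solution $w\in\cQ(\sE)$ with $w(0)=0$. Its expansion is the unique formal solution without constant term.
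\end{thm}

\begin{proof}
Formal uniqueness holds by $t$-adic contraction. Rotate so that $\varphi=0$. Functions $w^0,\dots,w^K$ as in the definition of $\cQ$ are constructed successively. In addition, the components $w_i^k$, $i\ge1$, will be $C^1$, and $w^k$ will solve \eqref{sys} up to a $(k+1)$-flat error, and exactly if $k=K$. Here $f$ is replaced by $f_k$, which is omitted from the notation, and $\theta$ is the radial derivative.

Let $k\ge1$, $\omega=w^{k-1}$ and $z=t^{-k}$. The step $k=0$ is treated at the end.

\smallskip\noindent\emph{Approximate inverses.}
If $k_i=k$, the left side of \eqref{sys} is $(1+k\lambda_i^{-1}\partial_z)w_i$. As $\lambda_i\notin[0,\infty)$, there is a unit complex number $e_i$ such that $\Re e_i>0$ and $\gamma_i=\lambda_ie_i/k$ has negative real part. Put
\[
G_ih(z)=-\gamma_i\int_0^\infty e^{\gamma_i\tau}h(z+\tau e_i)\,d\tau .
\]
This inverts $1+\gamma_i^{-1}\partial_{e_i}$ on bounded functions, where $\partial_{e_i}$ is the directional derivative.

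If $k_i>k$, let $\phi_\tau$ be the real time flow of $\lambda_i^{-1}t^{k_i+1}\partial_t$, and let $V_i$ be the derivative along it. Put
\[
G_ih(t)=\int_0^\infty e^{-\tau}\psi(\tau|t|^{k_i})\,h(\phi_\tau t)\,d\tau .
\]
The smooth cutoff $\psi$ equals $1$ near $0$, and its support is so small that $\phi_\tau t/t$ stays close to $1$. Integration by parts shows that $G_i$ is a two-sided inverse of $1-V_i$ on bounded functions, up to $k_i$-flat errors.

\smallskip\noindent\emph{The fixed point.}
Choose $\alpha>\pi/2$ so close to $\pi/2$ that the cone $\{|\arg z|\le\alpha\}$ is stable under translation by each $e_i$, and that $\omega$ and $f_k$ are defined for large $z$ on a wider cone. For large $R$ let $\Omega=R+\{|\arg z|\le\alpha\}$, and let $d(z)\le|z|$ be the distance from $z$ to the complement of $\Omega$. The function $d$ does not decrease under $z\mapsto z+\tau e_i$, $\tau\ge0$, or under $z\mapsto\sigma z$, $\sigma\geq1$. Let $\chi$ be smooth, with bounded gradient in $z$, supported in $\Omega$ and equal to $1$ where $d\ge1$. Define $\cT$ on functions on $\Omega$ by $\cT_0w=tH_0[w]$ and, for $i\geq 1$,
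\[
\cT_iw=\begin{cases}
\omega_i+\displaystyle\int_0^t\big(\lambda_is^{-k_i}(w_i-sH_i[w])-\theta\omega_i\big)\frac{ds}s,&k_i<k,\\[6pt]
G_i(tH_i[w]),&k_i=k,\\[2pt]
G_i\big(\chi\,tH_i[w]+(1-\chi)\,tH_i[\omega]\big),&k_i>k.
\end{cases}
\]
The integral in the first line is radial. Consider the weights
\[
W_0=e^{-\varepsilon|z|},\qquad W_1=W_0\exp\big(-\varepsilon\,d(z)^{1+1/k}\big).
\]
Each of them, call it $W$, has the following properties.
\begin{enumerate}
\item[(a)] $W(\sigma z)\le e^{-\varepsilon(\sigma-1)|z|}W(z)$ for $\sigma\ge1$. Hence \eqref{lip} holds in the $W$-weighted supremum norm. For $k_i<k$, the integral $\int_0^ts^{-k_i}(\cdot)\,ds/s$ takes $O(W)$ to $O(|t|W)$.
\item[(b)] $W(z+\tau e_i)\le e^{\varepsilon\tau}W(z)$.
\item[(c)] $W(\phi_\tau t)\le e^{C\varepsilon\tau}W(t)$ on the support of $\psi$. Indeed, $\phi_\tau$ moves $z$ by at most $C\tau|z|^{-1/k}$, and $|\nabla_z\log W|\le C\varepsilon|z|^{1/k}$.
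\end{enumerate}
Fix $\varepsilon$ small. By (b) and (c) the operators $G_i$ are bounded in both weighted norms, uniformly in $R$. Every line of $\cT$ gains a factor $|t|=O(R^{-1/k})$. Moreover, $\cT\omega-\omega$ is $k$-flat by the induction hypothesis, and is therefore $o(W_0)$ for small $\varepsilon$. For large $R$, $\cT$ is thus a contraction on $\{w:|w-\omega|\le W_0\}$. Let $w$ be its fixed point.

\smallskip\noindent\emph{The gain in flatness.}
Take $\db$ with respect to $z$; powers of $|z|$ do not affect flatness. In the line $k_i<k$ the contributions of $\omega_i$ to $\db$ cancel. Indeed, cutting the integral at $\sigma t$ leaves $\omega_i(\sigma t)$, whose $\db$ tends to zero with $\sigma$. Therefore \eqref{chain} gives
\[
\db(\cT w)=\mathcal K_w\,\db w+\mathcal E_w .
\]
By (a)--(c), the linear operator $\mathcal K_w$ has norm $O(R^{-1/k})$ for both weights. (The factor $\sigma$ produced by a dilation of $z$ is absorbed by (a).) The term $\mathcal E_w$ has two kinds of sources. Those containing $\db f_k$ or $\psi'$ are $(k+1)$-flat. The others are $\db\chi\cdot t(H_i[w]-H_i[\omega])$ and $(1-\chi)\,t\,\db H_i[\omega]$. They are $O(W_0)$ and are supported where $d\le1$. Hence $\mathcal E_w=O(W_1)$. If $k=K$, none of these sources is present.

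Since $\mathcal K_w$ and $\mathcal E_w$ depend continuously on $w$, the functions $\db(\cT^j\omega)$ converge in the $W_0$-norm. Their limit $\db w$ equals $\sum_j\mathcal K_w^j\mathcal E_w$. It is therefore $O(W_1)$, and it is zero if $k=K$. On a narrower $k$-sector, $d(z)\ge C^{-1}|z|$ for large $z$, so $\db w$ is $(k+1)$-flat and $\chi=1$ there. For $i\ge1$, $w_i$ has a continuous directional derivative as well as a continuous $\db$, so it is $C^1$. Replacing the directional derivatives by radial ones costs a multiple of $\db w$. Thus $w^k=w$ has all the required properties.

\smallskip
For $k=0$ the same argument applies with $\omega=0$, a small disc $\Omega$, a cutoff $\chi$ supported in $\Omega$ and equal to $1$ near $0$, a small constant $W_0$, and $W_1=e^{-\varepsilon/|t|}$. Here $\db$ is taken in $t$, and only $\cT_0$ and the case $k_i>k$ occur.
\end{proof}

\section{Real inputs}\label{s:real}

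Let $\hat u\in\R[[t]]^m$ satisfy $F_c[\hat u]=0$, and form the loop \eqref{loop} with $\kk=\R$.

\subsection{A normal form for the loop}
With $y_j=\theta^{-j}h$, the equation $ULh=0$ of Lemma~\ref{le:prep}(3) becomes
\[
\theta y_1=\sum_jB_jy_j,\qquad\theta y_{j+1}=y_j\quad(1\le j<e),
\]
or briefly $\theta\mathbf y=B\mathbf y$, of dimension $n=me$. The Hukuhara--Turrittin theorem \cite{Tur} states that, after a substitution $t\to t^r$, some change $\mathbf y=\Xi\,\mathbf y'$ with $\Xi\in GL_n(\C((t)))$ turns $B$ into $\operatorname{diag}(q_i)+R$. Here $q_i\in t^{-1}\C[t^{-1}]$, and $R\in M_n(\C[[t]])$ commutes with $\operatorname{diag}(q_i)$.

The summands belonging to the distinct $q_i$ are canonical, so conjugation permutes them. Choose conjugate bases in conjugate summands, and a real basis in each summand with real $q_i$ (compare \cite{BCS}). Conjugation then acts on the coordinates by a constant antilinear involution of $\C^n$. Its fixed vectors are called \emph{real}.

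The new variable is again written $t$, so that the original time is $t^r$. Fliess operators remain causal analytic, and symbols keep their form. Let $N$ be a large multiple of $r$, let $u^\circ,\nu^\circ$ be the Taylor polynomials of $\hat u,\hat\nu$ of degree $2N$, and put
\begin{equation}\label{subst}
u=u^\circ+t^Nw_0,\qquad\nu=\nu^\circ+t^{2N}v .
\end{equation}

Let $K\ge1$ bound the degrees of the $q_i$. Choose $\varphi$ so that the condition of Theorem~\ref{th:sum} holds for the leading term $\lambda t^{-k}$ of every nonzero integer combination of the $q_i$. This excludes only countably many directions. Call an operator \emph{finite} if it is built by finitely many sums and compositions from filters and from pointwise multilinear maps with coefficients in $\cQ$. The intermediate signals may take values in Banach spaces.

\begin{lem}\label{le:normal}
For large $N$ there is a system for $w=(w_0,w_1)\in\C^m\times\C^n$,
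\begin{equation}\label{normal}
w_0=tH_0[w,v],\qquad\theta w_1=\big(\operatorname{diag}(q_i)+R_N(t)\big)w_1+tH_1[w,v],
\end{equation}
with the following properties.
\begin{enumerate}
\item It is invariant under conjugation, and $H$ is causal analytic. The polynomial matrix $R_N$ commutes with $\operatorname{diag}(q_i)$, and the Hermitian part of $R_N(0)$ is at most $-2$.
\item Its small continuous solutions on short intervals $[0,\tau]$ solve \eqref{loop} through \eqref{subst}. For $v\in t^r\R[[t^r]]^\mu$, the solution in Proposition~\ref{pr:formal} comes from a formal solution of \eqref{normal} without constant term.
\item At any $(w,v)\in\cQ$ vanishing at $0$, each Taylor term of $H$ of positive degree in $w$ is finite. Each such Taylor term of $F_g[u]$, $g\in\cA[1/b]$, is a finite operator times a power of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $p$, independent of $N$, which bounds the pole orders of $L,U^{\pm1},B,\Xi^{\pm1}$, and for which $t^p\Phi(u^\circ+t^ph,\nu^\circ+\zeta)$ is causal analytic in $(h,\zeta)$. Take $n_0$ large compared with $p$, and truncate $U,B,\Xi,R$ at order $2n_0$, keeping their names. Take $N$ large compared with $n_0$ and with the poles of the finitely many rational functions in the truncations of $U$ and $U^{-1}$.

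After \eqref{subst}, $t^{2p-N}\Phi$ is causal analytic, and $U$ acts on $\Phi$ through filters and powers of $t$. The constant term of $\Phi$, its terms containing $v$, and its nonlinear terms are all $O(t^{2N-3p})$. The symbol of its linear term agrees with $L$ to the same order. A linear causal analytic operator whose symbol is divisible by $t^j$ is itself divisible by $t^j$, because its Taylor coefficients in $t$ are measures on $[0,1]$, and these are determined by their moments. Consequently,
\[
U\Phi=h-\sum_jB_j\theta^{-j}h-t^{N+n_0}Z[w_0,v],\qquad h=t^Nw_0,
\]
with $Z$ real and causal analytic. Consider the system
\[
h=\sum_jB_jy_j+t^{N+n_0}Z,\qquad \theta\mathbf y=B\mathbf y+(t^{N+n_0}Z,0,\dots,0).
\]
Substituting $\mathbf y=t^{N+2p+1}\Xi w_1$ gives \eqref{normal}, with $R_N=R-(N+2p+1)I$ and the truncation errors included in $H_1$. This proves (1).

A continuous solution has $\theta y_1=h$ and $\mathbf y=O(t^N)$. Hence $y_j=\theta^{-j}h$ and $U\Phi=0$. Applying the truncation of $U^{-1}$ gives $(I+O(t))\Phi=0$ in $t^{N-2p}C[0,\tau]$, so $\Phi=0$ for small $\tau$. The solution in Proposition~\ref{pr:formal} has $h=O(t^{2N-C})$ with $C$ independent of $N$, and hence $w=O(t)$. This proves (2).

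For (3), note that $S[u]^{\pm1}\in\cQ(\mathfrak E_M)$ for every $M$. A term of given degree in \eqref{variation} uses finitely many catenations and integrations, so the Taylor terms of $F_g$, $g\in\cA$, are finite. Since $F_b[u]$ is a power of $t$ times a unit of $\cQ$, the second assertion follows.

It remains to justify the divisions by powers of $t$ made above. Let $\Theta$ be finite and homogeneous of degree $d$, with $|\Theta[h](t)|\le Ct^j\|h_t\|^d$. Expand its coefficients to order $j$, and move the powers of $t$ to the left using $(\theta+a)^{-1}t=t(\theta+a+1)^{-1}$. This gives $\Theta=\sum_{i<j}t^i\Theta_i+t^j\Theta'$, where $\Theta'$ is finite and $\Theta_i[h](t)$ depends only on $h_t$. Fixing $h_t$ and letting $t\to0$ shows that all $\Theta_i$ vanish. So $t^{-j}\Theta$ is finite. The required bounds are Cauchy's estimates for $t^{2p-N}\Phi$ and $Z$.
\end{proof}

System \eqref{normal} can be written in the form \eqref{sys}. For a coordinate with $q_i\ne0$, divide by the leading term of $q_i$. On the block with $q_i=0$, invert $\theta-R_N(0)$ by integrating from $0$.

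\subsection{The stable manifold}
Call coordinate $i$ \emph{decaying} if $\Re q_i(t)>0$ for small $t>0$. In this case $\Re q_i\ge1/Ct$, and otherwise $\Re q_i\le0$. Let $\pi$ be the projection onto the decaying coordinates. Its range is stable under conjugation, and real coordinates $A$ are chosen on it.

\begin{lem}\label{le:bvp}
There are $\rho,t_1>0$ with the following properties. For $0<\tau\le t_1$, $|A|<\rho$ and $v\in C([0,\tau],\C^\mu)$ with $\|v\|<\rho$, system \eqref{normal} has exactly one solution on $[0,\tau]$ with $|w|\le2\rho$ and $\pi w_1(\tau)=A$.
\begin{enumerate}
\item It is holomorphic in $(v,A)$ and real for real data.
\item If $v(0)=0$ and $v$ has an asymptotic expansion, then $w$ is asymptotic to the corresponding formal solution.
\item If $v$ is analytic on $(0,\tau]$, then $w$ is jointly analytic in $(t,A)$ for $t>0$. A derivative of $w$ with respect to $A$ which vanishes on some $[0,s]$, $s>0$, vanishes on $[0,\tau]$.
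\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal U(t,s)$ be the propagator of $\operatorname{diag}(q_i)+R_N$. On the decaying block, for $t\le s\le t_1$, it is bounded by $(t/s)^2$, and by $C_j(t/s)^j$ for each $j$. On the other block, for $s\le t\leq t_1$, it is bounded by $s/t$. Thus the problem is equivalent to $w_0=tH_0$ and
\[
w_1(t)=\mathcal U(t,\tau)A-\int_t^\tau\mathcal U(t,s)\,\pi H_1\,ds+\int_0^t\mathcal U(t,s)(1-\pi)H_1\,ds .
\]
This is a contraction with constant $O(\tau)$, which gives existence, uniqueness and (1). Subtract a high truncation of the formal solution. The same formula shows that if the difference is $O(t^j)$, then it is $O(t^{j+1})$. This gives (2).

For (3), fix $s>0$ and write $S(t)=S(t,s)S(s)$, where $S(t,s)$ is the Chen series started at $s$. It depends on $u$ with Lipschitz constant $O(|t-s|)$, and $F_b[u](s)\neq0$. So \eqref{loop} is a contraction for $u$ on a small complex disc about $s$, and also on its real diameter. Its solution is holomorphic in $t$ and in the parameter $S(s)$. Both assertions follow, since $\mathbf y$ consists of integrals of $u-u^\circ$.
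\end{proof}

Let $P_c\subset P$ consist of the components of $c$ and all their iterated derivatives under $\partial_0,\dots,\partial_\mu$. These are polynomials in $1/b$ and in the shifts of finitely many locally convergent series. After one shrinking of $t_1$, all the functions
\[
G_g(\tau,v,A)=F_g[u](\tau),\qquad g\in P_c,
\]
are therefore defined, where $u$ is given by Lemma~\ref{le:bvp}. The argument for (3) also shows that $F_g[u]$ is analytic in $(t,A)$. Let $\mathcal G$ be the unital $\R$-algebra generated by the $G_g$ and all their partial derivatives in $A$. Each $\Gamma\in\mathcal G$ is holomorphic in $(v,A)$, real for real data, and bounded by a power of $1/\tau$ for $|A|\le\rho/2$.

Let $\mathbb B$ be the open ball of radius $\rho/4$ in the Banach space of $v\in t^r\R[[t^r]]^\mu$ which are bounded and holomorphic on the unit disc. Apply Theorem~\ref{th:sum} to \eqref{normal}, with values in bounded continuous functions on $\mathbb B$. After shrinking $t_1$, this gives complex solutions $w^+(t,v)$ on $[0,t_1]$ which belong to $\cQ$, are continuous in $v\in\mathbb B$, and satisfy $|w^+|<\rho/4$. Put
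\[
a(t,v)=\pi w^+_1(t,v),\qquad\Gamma^+(t,v)=\Gamma(t,v,a(t,v)).
\]

The next statement is the key to passing from complex to real solutions. It excludes constraints such as $A^2+e^{-2/t}=0$.

\begin{prop}\label{pr:jets}
For $\Gamma\in\mathcal G$ and $v\in\mathbb B$, the function $\Gamma^+(\cdot,v)$ is analytic on $(0,t_1]$, and its germ lies in $\cQ[1/t]$. Hence it either vanishes on $(0,t_1]$, or its modulus is bounded below by a power of $t$ near $0$. For $\Gamma=G_g$ it vanishes.
\end{prop}

\begin{proof}
Fix $v$. Consider the solutions with $\tau=t_1$ and $A$ near $a(t_1,v)$. For $0<t\le t_1$, the map $A\mapsto\pi w_1(t)$ is locally invertible. Indeed, a vector in the kernel of its differential gives a variation which vanishes on $[0,t]$, by Lemma~\ref{le:bvp} with $\tau=t$, and hence on $[0,t_1]$. Composing $F_g[u](t)$ with the inverse map shows that $G_g$ is analytic in $(t,A)$ near $(t,a(t,v))$. This proves the first assertion.

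Now fix $g\in P_c$ and a degree $d$. For small $\tau$ let $w$ be the solution with $\pi w_1(\tau)=a(\tau,v)+A$. By Lemma~\ref{le:normal}(3), the Taylor terms of degrees $1,\dots,d$ at $w^+$ of $H$ and of $t^jF_g$ are finite, for some $j$. Let $\xi$ consist of $w-w^+$ and the outputs of all filters occurring in these terms. Then $\xi$ is holomorphic in $A$, vanishes at $A=0$, and is bounded uniformly in $\tau$. Modulo terms of degree greater than $d$ in $A$, it satisfies
\[
\xi_0=t\,p_0(t,\xi),\qquad\theta\xi_i=q_i\xi_i+p_i(t,\xi)\quad(i\ne0).
\]
Here $\xi_0=w_0-w_0^+$, and $q_i=0$ for the filter outputs. The $p_i$ are polynomial maps of Banach spaces, with coefficients in $\cQ$ and without constant term.

Put $\Psi(\tau,A)=\xi(\tau)=\sum_{\alpha\neq0}\Psi_\alpha(\tau)A^\alpha$, using for the moment the coordinates in which the $q_i$ are diagonal. By Cauchy's estimates each $\Psi_\alpha$ is bounded as $\tau\to0$. Uniqueness in Lemma~\ref{le:bvp} gives $\xi(t)=\Psi(t,\pi\xi(t))$. Differentiating this at $t=\tau$ gives, for each nondecaying $i\ne0$ and up to degree $d$,
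\[
\theta\Psi_i+\sum_{l\ \rm decaying}\big(q_lA_l+p_l(t,\Psi)\big)\frac{\partial\Psi_i}{\partial A_l}=q_i\Psi_i+p_i(t,\Psi).
\]
Since $\pi\Psi=A$, the remaining coefficients with $1\le|\alpha|\le d$ solve a closed system
\begin{equation}\label{jets}
\Psi_{0,\alpha}=t\,p_{0,\alpha}(t,\Psi),\qquad
\theta\Psi_{i,\alpha}=(q_i-\alpha\cdot q)\Psi_{i,\alpha}+p_{i,\alpha}(t,\Psi),
\end{equation}
where the $p_{i,\alpha}$ are polynomials with coefficients in $\cQ$.

The point is that $\Re(q_i-\alpha\cdot q)\le-1/Ct$. First, $q_i-\alpha\cdot q$ is nonzero, so \eqref{jets} has the form \eqref{sys} and has a solution in $\cQ$. Second, every bounded solution is obtained by integration from $0$. The difference $\delta$ of two bounded solutions therefore satisfies $|\delta(t)|\le Ct\sup_{(0,t]}|\delta|$, and vanishes near $0$. Thus all $\Psi_\alpha$, $|\alpha|\le d$, belong to $\cQ$.

Up to degree $d$, $t^jG_g(t,v,a+A)$ is a polynomial in $\Psi(t,A)$ with coefficients in $\cQ$. As $d$ is arbitrary, every $\Gamma^+$ lies in $\cQ[1/t]$. The dichotomy follows from Lemma~\ref{le:watson} and analyticity. Finally, the expansion of $G_g^+$ is zero by Proposition~\ref{pr:formal} and Lemma~\ref{le:normal}(2).
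\end{proof}

\subsection{Proof of the main theorem}
It remains to prove Theorem~\ref{th:main}(1). Let
\[
\mathfrak p=\{\Gamma\in\mathcal G:\ \Gamma^+(t,v)=0\text{ for all }t\in(0,t_1],\ v\in\mathbb B\}.
\]
It contains every $G_g$. Choose $\Gamma_1,\dots,\Gamma_s\in\mathfrak p$, with $s\geq0$ maximal, such that some $s\times s$ minor $\Delta$ of their Jacobian in $A$ is not in $\mathfrak p$. (If $s=0$, then $\Delta=1$.) Write $A=(A',A'')$ with $\Delta=\det(\partial\Gamma_i/\partial A'_j)$. By Proposition~\ref{pr:jets} there is $v^0\in\mathbb B$ such that $|\Delta^+(t,v^0)|$ is bounded below by a power of $t$ near $0$.

The formal solution for $v^0$ is unique and hence real. Therefore $a(t,v^0)$ differs from its real part by $O(t^j)$ for every $j$. At $(v^0,\Re a(t,v^0))$ the functions $\Gamma_i$ are thus smaller than every power of $t$, whereas $1/\Delta$ and their derivatives are bounded by a fixed power of $1/t$. Apply the implicit function theorem at this point. For small $t$ it gives a product of balls centered there, with radii fixed powers of $t$, in which
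\[
\Gamma_1=\dots=\Gamma_s=0\quad\Longleftrightarrow\quad A'=\gamma(v,A'').
\]
Here $v$ ranges over a ball in $C([0,t],\C^\mu)$. The map $\gamma$ is holomorphic, and by uniqueness it is real for real data. Fix $t=T$ so small that this neighborhood contains $(v^0,a(T,v^0))$.

\smallskip\noindent\emph{All constraints vanish on the graph of $\gamma$.}
Consider the derivations
\[
V_j\Gamma=\det\frac{\partial(\Gamma_1,\dots,\Gamma_s,\Gamma)}{\partial(A',A''_j)} .
\]
They are tangent to the graph, where they act as $\Delta\,\partial/\partial A_j''$. By the maximality of $s$ they preserve $\mathfrak p$. For $v\in\mathbb B$ near $v^0$, the point $(v,a(T,v))$ lies on the graph, $\Delta$ is nonzero there, and all elements of $\mathfrak p$ vanish there. So the holomorphic function
\[
G_g\big(T,v,\gamma(v,A''),A''\big)
\]
vanishes to infinite order in $A''$ at this point, and hence for all $A''$. Its Taylor terms in $v-v^0$ therefore vanish on all real polynomials in $t^r$ without constant term. By the Weierstrass approximation theorem, the function vanishes for every real continuous $v$ in the ball with $v(0)=0$.

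\smallskip\noindent\emph{Choice of the input.}
By the Borel--Ritt theorem there is a real smooth function $\tilde v$ of the original time $t^r$, analytic for $0<t\le T$, with Taylor series $t^{-2N}(\hat\nu-\nu^\circ)$. Put
\[
v=v^0+(1-e^{-\delta/t})(\tilde v-v^0).
\]
This function has the same regularity and Taylor series as $\tilde v$. Since $\tilde v(0)=v^0(0)=0$, it tends uniformly to $v^0$ as $\delta\downarrow0$. Fix a small $\delta$ and a real $A''$ in the ball, and let $u$ be given by Lemma~\ref{le:bvp} with $\tau=T$ and $A=(\gamma(v,A''),A'')$.

The input $u$ is real, is analytic for $t>0$, and solves \eqref{loop}. Moreover, $F_g[u](T)=0$ for all $g\in P_c$. Return now to the original time. By \eqref{deriv}, all derivatives of $F_c[u]$ vanish at the endpoint of the interval. As $F_c[u]$ is analytic for positive times, it vanishes on the whole interval.

By Lemma~\ref{le:bvp}(2), $u$ is asymptotic to $\hat u$, so each $F_g[u]$ is asymptotic to $F_g[\hat u]$. By \eqref{loop} and \eqref{deriv}, every derivative of $u$ is a polynomial in such functions and in derivatives of $\nu$. It is therefore asymptotic to the corresponding derivative of $\hat u$. Hence $u$ is smooth at $0$ with Taylor series $\hat u$. \qed

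\begin{rem}
In the terminology of \cite{GES}, every nulling series of a locally convergent series is the jet of an input which zeroes the output. The theorem also covers feedback loops which are not well posed, such as
\[
y=Cu+F_c[u],\qquad u=f+Dy+F_d[y],
\]
with $f$ analytic and $I-DC$ singular. It suffices to regard $(u,y)$ as the input and to integrate both equations once.
\end{rem}

\begin{rem}
The results are local in time and concern smooth inputs. No bound is claimed for the order at which an obstruction first appears.
\end{rem}

\end{document}
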